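\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=0.8in]{geometry}
\usepackage[colorlinks,citecolor=red,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{thm}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{Time-uniform bounds for iterative algorithms\\ from a single supermartingale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pham, Rinaldo and Sarkar proved that a non-negative process obeying a contractive recursion with polynomially controlled noise stays below a boundary of order $\log\log t/t$ at all times, with high probability. We give a short proof of their theorem in full generality. An exponential of the rescaled process, capped at one and shifted by a deterministic sequence, is a supermartingale, and one application of Ville's inequality gives the bound. No epochs, stitching or mixtures are needed. The step sizes and the leading constant are explicit, and a few more lines extend the result to noise with a conditional moment of any order greater than two.
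\end{abstract}

\tableofcontents

\section{Introduction}

A stochastic iterative algorithm produces estimates $\hat\theta_0,\hat\theta_1,\dots$ of a target $\theta^*$, and is often stopped at a time that depends on the data. A bound on the loss $L_t=\mathrm{Loss}(\hat\theta_t,\theta^*)$ at one prescribed iteration does not cover this use. One needs a \emph{time-uniform} bound, namely a vanishing sequence $h_t$ such that
\[
\P(\forall t\ge0:\ L_t\le h_t)\ge1-\delta .
\]

Pham, Rinaldo and Sarkar \cite{PRS} obtained such bounds from a recursion shared by stochastic gradient descent (SGD), Oja's algorithm and the Robbins--Monro scheme:
\[
L_t\le(1-C_1\eta_t)L_{t-1}+U_t .
\]
Here $\eta_t$ is the step size, and the conditional mean and magnitude of the noise $U_t$ are bounded by sums of monomials in $\eta_t$ and $L_{t-1}$. Their main theorem gives a boundary of order $\log\log t/t$ when $L_0$ is small enough. Its proof compares a weighted noise sum with a stopped version and derives a maximal inequality for constant step sizes. It then builds epochs on which the error is halved and takes a union bound over them. Finally, it estimates the epoch lengths to recover the orders of the boundary and of the step sizes. The authors remark that the nonlinear noise bounds seem to prevent a direct supermartingale construction.

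This paper gives such a construction. Our contributions are as follows.
\begin{itemize}
\item We prove Theorem 1 of \cite{PRS} using only Hoeffding's lemma, the convexity of the exponential, and Ville's inequality. This is Theorem~\ref{main} below.
\item The step sizes are $\eta_t=2/(C_1(t+T))$, in place of an implicit piecewise constant schedule. The leading constant is explicit and depends neither on $\delta$ nor on the higher-order terms of the recursion.
\item Theorem~\ref{moments} shows that a conditional moment of order $q>2$ can replace boundedness of the noise. This covers the sub-exponential and sub-Weibull cases left open in \cite{PRS}.
\end{itemize}
Section~\ref{sec:main} states the results and Section~\ref{sec:sgd} specializes them to SGD. Section~\ref{sec:outline} explains the idea, and Section~\ref{sec:conclusion} discusses its scope. The proofs are in Sections~\ref{sec:proof} and~\ref{sec:proof2}.

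\subsection{Related results}

Chen, Maguluri and Zubeldia \cite{CMZ} apply Ville's inequality to an exponential of the rescaled error of contractive stochastic approximation. For additive noise this gives the rate $\log t/t$. The work closest to ours is that of Chen, Feng and Wang \cite{CFW}, who reach $\log\log t/t$ for strongly convex SGD. They combine a one-step bound on the moment generating function with a fixed-time estimate, Ville's inequality on each dyadic block, and a union bound. We use the same kind of exponential and one-step bound, but need neither the fixed-time estimate nor the blocks. Bonnerjee and Ramdas \cite{BR} obtain data-adaptive envelopes for many algorithms by unrolling the recursion and applying stitched, mixture or betting boundaries to the noise sum. We know of no proof of the general theorem of \cite{PRS} other than the original one.

The ingredients of our argument are classical. Exponential drift inequalities with an additive error appear in Hajek \cite{Hajek}. Bounding an exit probability by the accumulated drift of a Lyapunov function goes back to Kushner \cite{Kushner}; see \cite{ST} for exponential barrier functions. Absorbing summable errors into a supermartingale is the device behind the Robbins--Siegmund lemma \cite{RS}. Koolen, P\'erez-Ortiz and Lardy \cite{KPL} prove an iterated-logarithm bound for sub-Gaussian sums without stitching, from an improper mixture and a version of Ville's inequality with a moving lower bound. The summability condition in our proof is analogous to theirs. What we add is a choice of potential that handles the iterated logarithm, the nonlinear terms and the initialization together.

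\section{Main results}\label{sec:main}

\subsection{Preliminaries}

We use two standard facts.
\begin{itemize}
\item \emph{Hoeffding's lemma} \cite{Hoeffding}. If $|X|\le v$ almost surely for a constant $v$, and $\mathcal G$ is a $\sigma$-field, then $\E(e^X\mid\mathcal G)\le\exp\{\E(X\mid\mathcal G)+v^2/2\}$.
\item \emph{Ville's inequality} \cite{Ville}. If $\{S_t;t\ge0\}$ is a non-negative supermartingale, then $\P(\exists t\ge0:S_t\ge1)\le\E S_0$.
\end{itemize}

\subsection{A quantitative Robbins--Siegmund lemma with explicit step sizes}

The setting is that of \cite[Theorem 1]{PRS}. We also allow zero exponents, with $0^0=1$.

\begin{assumption}[Recursion]\label{ass}
The processes $\{L_t;t\ge0\}$ and $\{U_t;t\ge1\}$ are adapted to a filtration $\{\F_t;t\ge0\}$, and $L_t\ge0$. For deterministic step sizes $\eta_t>0$ and every $t\ge1$, almost surely,
\begin{align}
L_t&\le(1-C_1\eta_t)L_{t-1}+U_t,\label{rec}\\
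\big|\E(U_t\mid\F_{t-1})\big|&\le C_2\eta_t^2+\sum_{i=1}^mA_i\eta_t^{1+a_i}L_{t-1}^{b_i},\label{mean}\\
|U_t|&\le C_3\eta_t\sqrt{L_{t-1}}+\sum_{i=1}^mB_i\eta_t^{1/2+c_i}L_{t-1}^{d_i}.\label{size}
\end{align}
The constants satisfy $C_1,C_2,C_3>0$ and $A_i,B_i,a_i,b_i,c_i,d_i\ge0$, with $a_i+b_i>1$ and $c_i+d_i>1$ for every $i$.
\end{assumption}

For $\delta\in(0,e^{-2})$ and an integer $T\ge10$, set
\begin{equation}\label{defs}
\begin{gathered}
M=\frac{8C_2+256C_3^2}{C_1^2},\qquad \ell_t=\log(\delta^{-1})+\log\log(t+10),\\
\eta_t=\frac{2}{C_1(t+T)},\qquad h_t=\frac{M\ell_t}{t+T},\qquad r=\frac{h_0}{2}.
\end{gathered}
\end{equation}
Call the offset $T$ \emph{admissible} if, for all $t\ge1$,
\begin{equation}\label{adm}
\sum_{i=1}^mA_i\eta_t^{a_i}h_{t-1}^{b_i}\le\frac{C_1}{8}h_{t-1}
\qquad\text{and}\qquad
\sum_{i=1}^mB_i\eta_t^{c_i}h_{t-1}^{d_i}\le C_3\sqrt{\eta_th_{t-1}} .
\end{equation}
These deterministic conditions say that the higher-order terms are small on the boundary.

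\begin{thm}\label{main}
Fix $\delta\in(0,e^{-2})$. Every sufficiently large $T$ is admissible. If $T$ is admissible and Assumption~\ref{ass} holds with the step sizes in \eqref{defs}, then
\begin{equation}\label{bound}
\P(\exists t\ge0:\ L_t>h_t)\le\P(L_0>r)+\delta^2 .
\end{equation}
In particular, if $\P(L_0\le r)\ge1-\delta$, then
\begin{equation}\label{prs}
\P\left(\forall t\ge0:\ L_t\le M\cdot\frac{\log(\delta^{-1})+\log\log(t+10)}{t+10}\right)\ge1-2\delta .
\end{equation}
\end{thm}

\emph{On the relation with the original statement.} Theorem 1 of \cite{PRS} asserts that, for each $\delta\in(0,e^{-2})$, there are $M,r>0$ and step sizes $\eta_t\asymp1/t$ for which $\P(L_0\le r)\ge1-\delta$ implies \eqref{prs}. There, as here, the step sizes are constructed in the proof and the recursion is assumed for that sequence. Our choice satisfies
\[
\frac{2}{C_1(T+1)\,t}\le\eta_t\le\frac{2}{C_1t}\qquad(t\ge1),
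\]
so Theorem~\ref{main} contains that statement.

\emph{On the dependence on $\delta$.} The constant $M$ does not involve $\delta$. With $\gamma=\min_i(c_i+d_i)-1$, one can take $T$ of order $(\log\delta^{-1})^{1+1/(2\gamma)}$, and then $r$ is of order $(\log\delta^{-1})^{-1/(2\gamma)}$; see Remark~\ref{rem}. This is the order of the radius produced by the proof in \cite{PRS}.

\subsection{Relaxed moment conditions}

\begin{thm}\label{moments}
Fix $\delta\in(0,e^{-2})$ and $q>2$. In Assumption~\ref{ass}, replace \eqref{size} by
\begin{equation}\label{sizeq}
\big\{\E(|U_t|^q\mid\F_{t-1})\big\}^{1/q}\le C_3\eta_t\sqrt{L_{t-1}}+\sum_{i=1}^mB_i\eta_t^{1/2+c_i}L_{t-1}^{d_i}.
\end{equation}
There is $T_0$, depending only on $\delta$, $q$ and the constants in the assumption, such that for $T\ge T_0$ and the choices in \eqref{defs},
\[
\P(\exists t\ge0:\ L_t>h_t)\le\P(L_0>r)+\delta .
\]
In particular, $\P(L_0\le r)\ge1-\delta$ again implies \eqref{prs}.
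\end{thm}

\emph{On random coefficients.} Suppose \eqref{size} holds with random, time-dependent coefficients whose conditional $q$th moments are bounded by a constant. The conditional Minkowski inequality then gives \eqref{sizeq}. Theorem~\ref{moments} therefore covers conditionally sub-Gaussian coefficients, treated in \cite[Theorem 1A]{PRS}, as well as sub-exponential and sub-Weibull ones. The price of using only one moment is that our $T_0$ and $1/r$ grow polynomially in $1/\delta$.

\section{Application to SGD}\label{sec:sgd}

Let $F$ be differentiable and $\lambda$-strongly convex on a compact convex set $\mathcal X$, with minimizer $x^*$. Starting from $x_0\in\mathcal X$, projected SGD sets $x_t=\Pi_{\mathcal X}(x_{t-1}-\eta_tg_t)$. Assume that $\E(g_t\mid\F_{t-1})=\nabla F(x_{t-1})$, and that $\|g_t\|$ and $\|g_t-\nabla F(x_{t-1})\|$ are at most $B$.

\begin{corollary}
Let $\eta_t=1/(\lambda(t+10))$ and $\delta\in(0,e^{-2})$. With probability at least $1-\delta^2$,
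\[
\|x_t-x^*\|^2\le258\,\frac{B^2}{\lambda^2}\cdot\frac{\log(\delta^{-1})+\log\log(t+10)}{t+10}\qquad\text{for all }t\ge0 .
\]
\end{corollary}

\begin{proof}
Put $L_t=\|x_t-x^*\|^2$. The projection is non-expansive, and $\langle\nabla F(x),x-x^*\rangle\ge\lambda\|x-x^*\|^2$ on $\mathcal X$. Hence \eqref{rec} holds with $C_1=2\lambda$ and
\[
U_t=B^2\eta_t^2-2\eta_t\langle g_t-\nabla F(x_{t-1}),x_{t-1}-x^*\rangle .
\]
Take $C_2=B^2$, $C_3=2B$, $m=1$, $(A_1,a_1,b_1)=(0,1,1)$ and $(B_1,c_1,d_1)=(B^2,3/2,0)$. Then $M=258B^2/\lambda^2$, and \eqref{adm} reduces to $B^2\eta_t^2\le4h_{t-1}$, which holds for $T=10$. Finally, $L_0\le\|\nabla F(x_0)\|^2/\lambda^2\le B^2/\lambda^2\le r$, so \eqref{bound} gives the claim.
\end{proof}

Bounds of this order for SGD are already in \cite{CFW,PRS}. The corollary shows that the general theorem can be applied with no further tuning.

\section{Outline of the argument}\label{sec:outline}

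Rescale the loss to $Z_t=4\ell_tL_t/h_t$, so that the boundary becomes $4\ell_t$. The process $Z_t$ contracts at a rate $\theta_t\approx1/t$. Below the boundary, Hoeffding's lemma gives
\[
\E(e^{Z_t}\mid\F_{t-1})\le\exp\{(1-\theta_t)Z_{t-1}+\theta_t\cdot2\ell_{t-1}\}.
\]
Discarding the contraction here would leave a multiplicative error whose logarithm grows at least like $\log t$. Instead, we observe that the exponent is a convex combination, so the right-hand side is at most $e^{Z_{t-1}}+\theta_te^{2\ell_{t-1}}$. The error is now additive. After division by $e^{4\ell_{t-1}}$ it is about $\delta^2/(t\log^2t)$, which is summable. This is where the iterated logarithm comes from.

Above the boundary the nonlinear terms may be large. We therefore cap the potential at its boundary value:
\[
W_t=\min\{1,\ e^{Z_t-4\ell_t}\}.
\]
Above the boundary $W_t$ equals its maximum, so it cannot increase at the next step. The drift inequality thus holds everywhere, with no need to stop the process.

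\section{Conclusion and discussion}\label{sec:conclusion}

The main theorem of \cite{PRS} follows from a one-step inequality and the convergence of $\sum_t1/(t\log^2t)$. The higher-order terms affect only the offset $T$. We close with two limitations.
\begin{itemize}
\item \textbf{Constants.} We chose $M$ to keep the algebra short. The boundary is deterministic, and the data-adaptive envelopes of \cite{BR} are better suited to practical stopping rules.
\item \textbf{Second moments.} The proof of Theorem~\ref{moments} uses $q>2$ to sum the probabilities of large jumps. It does not cover $q=2$.
\end{itemize}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

Note that $\ell_t$ is increasing and $\ell_t\ge2$.

\medskip
\noindent\underline{\textit{Step 1: Large offsets are admissible.}}
For $t\ge1$, write $x=t+T-1$ and $u=\ell_{t-1}$. Then
\[
x\ge T,\qquad 2\le u\le\log(\delta^{-1})+\log\log x,\qquad \frac1{C_1x}\le\eta_t\le\frac2{C_1x},\qquad h_{t-1}=\frac{Mu}{x}.
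\]
Divide each inequality in \eqref{adm} by its right-hand side. Up to factors depending only on the constants in Assumption~\ref{ass}, the $i$th summands are at most
\begin{equation}\label{ratios}
(u/x)^{a_i+b_i-1}\qquad\text{and}\qquad\sqrt u\,(u/x)^{c_i+d_i-1},
\end{equation}
respectively. Both exponents are positive, so both expressions tend to zero as $T\to\infty$, uniformly in $t$. Hence \eqref{adm} holds for all large $T$.

\medskip
\noindent\underline{\textit{Step 2: A one-step bound below the boundary.}}
Fix an admissible $T$ and define
\[
\theta_t=\frac1{t+T-1},\qquad Z_t=\frac{4(t+T)}{M}L_t=\frac{4\ell_tL_t}{h_t},\qquad X_t=\frac{4(t+T)}{M}U_t=\frac{8U_t}{C_1M\eta_t}.
\]
Multiplying \eqref{rec} by $4(t+T)/M$ gives
\begin{equation}\label{Zrec}
Z_t\le(1-\theta_t)Z_{t-1}+X_t .
\end{equation}
For the rest of this step, work on the event $\{L_{t-1}\le h_{t-1}\}\in\F_{t-1}$. The right-hand sides of \eqref{mean} and \eqref{size} are non-decreasing in $L_{t-1}$, so \eqref{adm} yields
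\[
\E(U_t\mid\F_{t-1})\le C_2\eta_t^2+\frac{C_1}{8}\eta_th_{t-1},\qquad|U_t|\le2C_3\eta_t\sqrt{h_{t-1}} .
\]
Since $h_{t-1}=M\theta_t\ell_{t-1}$ and $\eta_t\le\theta_t\ell_{t-1}/C_1$, it follows that $\E(X_t\mid\F_{t-1})\le\mu_t$ and $|X_t|\le v_t$, where
\begin{equation}\label{muv}
\mu_t=\Big(1+\frac{8C_2}{C_1^2M}\Big)\theta_t\ell_{t-1},\qquad v_t^2=\frac{256C_3^2}{C_1^2M}\,\theta_t\ell_{t-1}.
\end{equation}
By the choice of $M$, we have $\mu_t+v_t^2=2\theta_t\ell_{t-1}$. Now \eqref{Zrec}, Hoeffding's lemma and the convexity of the exponential give
\begin{equation}\label{drift}
\E(e^{Z_t}\mid\F_{t-1})\le\exp\{(1-\theta_t)Z_{t-1}+\theta_t\cdot2\ell_{t-1}\}\le e^{Z_{t-1}}+\theta_te^{2\ell_{t-1}} .
\end{equation}

\medskip
\noindent\underline{\textit{Step 3: The supermartingale.}}
Let $W_t=\min\{1,e^{Z_t-4\ell_t}\}$ and $\ve_t=\theta_te^{-2\ell_{t-1}}$. We claim that, almost surely,
\begin{equation}\label{Wdrift}
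\E(W_t\mid\F_{t-1})\le W_{t-1}+\ve_t .
\end{equation}
On $\{L_{t-1}>h_{t-1}\}$ this holds because $W_{t-1}=1$. On the complement, $W_{t-1}=e^{Z_{t-1}-4\ell_{t-1}}$ and $W_t\le e^{Z_t-4\ell_{t-1}}$, so it follows on multiplying \eqref{drift} by $e^{-4\ell_{t-1}}$.

Since $T\ge10$,
\[
\sum_{t\ge1}\ve_t\le\sum_{t\ge1}\frac{\delta^2}{(t+9)\log^2(t+9)}\le\delta^2\int_9^\infty\frac{dy}{y\log^2y}=\frac{\delta^2}{\log9}\le\frac{\delta^2}{2}.
\]
By \eqref{Wdrift}, the process $S_t=W_t+\sum_{s>t}\ve_s$ is a bounded non-negative supermartingale, and $S_t\ge1$ whenever $L_t>h_t$. On $\{L_0\le r\}$ we have $Z_0\le2\ell_0$, and so $W_0\le e^{-2\ell_0}\le\delta^2/2$. Ville's inequality gives
\[
\P(\exists t\ge0:\ L_t>h_t)\le\E W_0+\sum_{t\ge1}\ve_t\le\P(L_0>r)+\delta^2 .
\]
This is \eqref{bound}. It implies \eqref{prs}, because $T\ge10$ and $\delta^2\le\delta$. \hfill$\square$

\begin{remark}[Size of the offset]\label{rem}
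Let $\gamma=\min_i(c_i+d_i)-1$ and $\beta=1+1/(2\gamma)$. If $u^\beta\le\kappa x$ with $\kappa\le1$, the expressions in \eqref{ratios} are at most $\kappa^{a_i+b_i-1}$ and $\kappa^\gamma$. So \eqref{adm} holds for a small enough $\kappa$ that does not depend on $\delta$. Since $u\le2\max\{\log(\delta^{-1}),\log\log x\}$, it suffices to take $T=\lceil C(\log\delta^{-1})^\beta\rceil$ with $C$ large and independent of $\delta$. Then $r=M\ell_0/(2T)$ is of order $(\log\delta^{-1})^{-1/(2\gamma)}$.
\end{remark}

\section{Proof of Theorem~\ref{moments}}\label{sec:proof2}

We keep the notation of Section~\ref{sec:proof} and treat large values of $X_t$ separately. Truncation was suggested for heavy tails in the discussion of \cite{PRS}.

Let $T$ be admissible. On $\{L_{t-1}\le h_{t-1}\}$, the computation leading to \eqref{muv} now gives
\[
\E(X_t\mid\F_{t-1})\le\mu_t,\qquad\E(|X_t|^q\mid\F_{t-1})\le v_t^q .
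\]
Hence $\E(X_t^2\mid\F_{t-1})\le v_t^2$ and $\P(X_t>1\mid\F_{t-1})\le v_t^q$. For every real $y$ we have $e^y\mathbf 1_{\{y\le1\}}\le1+y+y^2$, so
\[
\E\big(e^{X_t}\mathbf 1_{\{X_t\le1\}}\mid\F_{t-1}\big)\le1+\mu_t+v_t^2\le e^{2\theta_t\ell_{t-1}} .
\]
Thus \eqref{drift} holds with $e^{Z_t}\mathbf 1_{\{X_t\le1\}}$ in place of $e^{Z_t}$. Since
\[
W_t\le e^{Z_t-4\ell_{t-1}}\mathbf 1_{\{X_t\le1\}}+\mathbf 1_{\{X_t>1\}},
\]
we obtain \eqref{Wdrift} with $\ve_t+v_t^q$ in place of $\ve_t$. As before, this inequality is trivial on $\{L_{t-1}>h_{t-1}\}$.

By \eqref{muv}, $v_t^2\le\theta_t\ell_{t-1}$, and therefore
\[
\sum_{t\ge1}v_t^q\le\sum_{x\ge T}\left(\frac{\log(\delta^{-1})+\log\log x}{x}\right)^{q/2}.
\]
Because $q>2$, the right-hand side is the tail of a convergent series, and it is at most $\delta/2$ for all large $T$. Step 3 then bounds the crossing probability by $\P(L_0>r)+\delta^2+\delta/2\le\P(L_0>r)+\delta$. \hfill$\square$

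\end{document}
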